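\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}

\def\CS{\mathcal S}
\def\CT{\mathcal T}
\def\CE{\mathcal E}
\def\si{\sigma}
\def\la{\lambda}
\def\al{\alpha}
\def\ve{\varepsilon}
\def\bP{\mathbf P}
\def\eE{\mathbf E}
\def\vol{\operatorname{vol}}
\def\tmix{t_{\rm mix}}
\def\sm{\smallsetminus}

\begin{document}

\title{Rapid mixing on pattern-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Markov chain of Madras and Liu, a standard tool for generating
random pattern-avoiding permutations, mixes in polynomial time for every monotone
pattern. So do the chains which use transpositions, or swaps of adjacent rows and
columns. We then show that the underlying Poincar\'e inequality survives reversing
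the first two or the last two entries of the pattern. This gives rapid mixing
for four infinite families of patterns, which include $1234$, $1243$ and~$2143$.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Much of the intuition about large pattern-avoiding permutations comes from pictures.
For most patterns no efficient exact sampler is known, so the pictures are made by
running a Markov chain. The usual choice goes back to Madras and Liu~\cite{ML}: take
out a random entry, put it back in a random place, and undo the move if the pattern
has appeared. This chain and its variants produced, for example, the plots of random
$1324$-avoiding permutations in~\cite{BBEP} and some of those in~\cite{MY}.

Such a picture can be trusted only if the chain has had time to mix. Does it mix in
polynomial time? As far as we know, this has not been established for any pattern of
length at least~$4$, not even for $1234$, whose enumeration is classical. Rapid mixing
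is known for several chains on Catalan structures (see Subsection~\ref{ss:hist}), but
these correspond to patterns of length~$3$.

In this paper we answer the question positively for all monotone patterns, and for
three related infinite families. Up to reversal, our results cover all patterns of
length~$3$, the patterns $1234$, $1243$, $2134$, $2143$, and their analogues of every
greater length. The general case, and in particular the pattern $1324$, remains open.

Section~\ref{s:big} describes the chains and the idea of the proof.
In Section~\ref{s:def} we reduce the problem to a Poincar\'e inequality for a single
graph. The main results are stated in Section~\ref{s:main} and proved in
Sections~\ref{s:mon} and~\ref{s:tr}. Section~\ref{s:fin} discusses earlier work
and open problems.

\section{The big picture}\label{s:big}

\subsection{The setup}
Let $\CS_n(\tau)$ be the set of permutations of $[n]=\{1,\dots,n\}$ which avoid the
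pattern~$\tau$. We consider three Markov chains on this set. Each proposes a move,
and performs it only if the result avoids~$\tau$.
\begin{itemize}
\item The \emph{insertion chain}~\cite{ML} picks $(i,j)\in[n]^2$ uniformly, and moves
the entry in position~$i$ to position~$j$, shifting the entries in between.
\item The \emph{transposition chain} picks $(i,j)\in[n]^2$ uniformly, and swaps the
entries in positions $i$ and~$j$.
\item The \emph{adjacent chain} picks $i\in[n]$ uniformly, and swaps either the positions
$i,i+1$ or the values $i,i+1$, with equal probabilities. It does nothing if $i=n$.
\end{itemize}
All three have symmetric transition matrices, so the uniform distribution is
stationary. The \emph{mixing time} $\tmix(\ve)$ is the first time at which the chain is
within total variation distance~$\ve$ of uniform, from every starting point.

\subsection{Strings}
A permutation with no decreasing subsequence of length $d+1$ is a union of $d$
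increasing subsequences, which we call \emph{strings}. Permutations with a chosen
partition into strings are easy to handle: they are pairs of words, which list the
strings by position and by value. The difficulty is that the number of such partitions
varies exponentially. The identity has $d^n$ of them, while other permutations have
only one. Thus a good system of paths between pairs of words can be badly congested
once we forget the strings.

To avoid this we keep the strings apart. In a typical permutation they run at distances
of order $\sqrt n$ from each other~\cite{HRS}. We construct artificial strings whose
distances are of order $\sqrt m$ at the $m$-th point from either end. This costs only a
polynomial factor in probability, and it allows us to recover the strings from the
permutation, except for a bounded number of points. Moreover, these strings can be grown,
shrunk and rescaled one point at a time without ever colliding.

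Now take an arbitrary permutation and erase its entries from left to right, replacing
the erased prefix with artificial strings. The remaining suffix restricts the prefix
through only $d$ numbers. If the lengths of the strings are chosen optimally for these
numbers, the artificial prefix is spread over a polynomial fraction of the volume
available to the true one. So no permutation is visited too often, and at the end the
starting point is forgotten.

\subsection{Other patterns}
There is a classical bijection between permutations avoiding $\al\oplus12$ and those
avoiding $\al\oplus21$. It can turn the deletion of one entry into a change of all
entries. We show that such a change can be carried out a few entries at a time, through
permutations which essentially remember where they came from.

\section{Definitions and basic observations}\label{s:def}

\subsection{Patterns}
We identify a permutation $\si$ with the set of points $(i,\si(i))$. Write
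$I_k=12\cdots k$ and $J_k=k\cdots21$. The \emph{direct sum} $\al\oplus\beta$ places
$\beta$ above and to the right of~$\al$, and the \emph{skew sum} $\al\ominus\beta$
places it below and to the right. A direct sum of decreasing permutations is called
\emph{layered}, and the summands are its \emph{layers}. Let $\CT$ be the set of
layered patterns
\[
I_k,\quad I_{k-2}\oplus21,\quad 21\oplus I_{k-2}\quad(k\ge3),
\qquad 21\oplus I_{k-4}\oplus21\quad(k\ge4).
\]
Throughout the paper, $n\ge10$.

\subsection{Poincar\'e constants}
For a finite graph $\Gamma$ and a real function $f$ on its vertices, let $\bar f$ be the
average of~$f$, and let $\CE_\Gamma(f)=\sum (f(u)-f(v))^2$, summed over all edges~$uv$.
Denote by $\rho(\Gamma)$ the least constant such that
\[
\sum_v\bigl(f(v)-\bar f\,\bigr)^2\le\rho(\Gamma)\,\CE_\Gamma(f)\qquad\text{for all }f.
\]
We use the following standard comparison principle (cf.~\cite{DS}).

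\begin{prop}\label{p:comp}
Let $\Gamma$ and $\Gamma'$ have the same vertices. Suppose that to every edge of~$\Gamma$
we assign a walk in~$\Gamma'$ of length at most~$L$ joining its ends, so that every
vertex lies on at most $Q$ of these walks. Then $\rho(\Gamma')\le LQ\,\rho(\Gamma)$.
\end{prop}

\begin{proof}
Shorten the walks to simple paths. The Cauchy--Schwarz inequality along each path gives
$\CE_\Gamma(f)\le LQ\,\CE_{\Gamma'}(f)$.
\end{proof}

\subsection{Neighbors}
Two distinct permutations in $\CS_n(\tau)$ are \emph{neighbors} if they contain a common
pattern of length $n-1$. This defines a graph $G_n(\tau)$ with degrees at most~$n^3$.
Put $\rho_n(\tau)=\rho(G_n(\tau))$. This number does not change when a symmetry of the
square is applied to~$\tau$.

An \emph{extension} of $\pi\in\CS_{n-1}(\tau)$ is a permutation in $\CS_n(\tau)$ which
contains~$\pi$. There are at most $n^2$ extensions of~$\pi$.

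\begin{prop}\label{p:ins}
Let $\tau$ be layered. Any two extensions of $\pi\in\CS_{n-1}(\tau)$ are joined by at
most $n$ moves of the insertion chain, through extensions of~$\pi$.
\end{prop}

\begin{proof}
To \emph{double} a point $p$ of~$\pi$ is to replace it with two points adjacent in both
position and value. We claim that one of the two doublings of~$p$ avoids~$\tau$.

Suppose not. In each case an occurrence of~$\tau$ uses both new points. When they form a
descent, they lie in one layer, say the $i$-th. When they form an ascent, they are two
singleton layers, say the $j$-th and the $(j+1)$-st. In both occurrences the earlier
layers lie southwest of~$p$ and the later layers lie northeast of~$p$. The $i$-th layer is
not a singleton, so $i<j$ or $i>j+1$. If $i<j$, take layers $1,\dots,i$ from the second
occurrence and the rest from the first. If $i>j+1$, take layers $1,\dots,i-1$ from the
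first occurrence and the rest from the second. Either way $\pi$ contains~$\tau$,
a contradiction.

Two extensions in which the new entry has the same value differ by at most one insertion
move. A doubling of the entry $v$ of~$\pi$ is an extension with new value~$v$, and also one
with new value $v+1$. Passing through such doublings proves the result.
\end{proof}

\begin{prop}\label{p:adj}
Let $\tau=I_k$. Any two extensions of $\pi\in\CS_{n-1}(\tau)$ are joined by at most $4n$
moves of the adjacent chain, through extensions of~$\pi$.
\end{prop}

\begin{proof}
Mark the new point $z$ of an extension. We move it to the top left corner. Let $p$ be the
point in the next row above~$z$, and let $q$ be the point in the next column to its left.
If only one of them exists, then swapping $z$ with it turns an ascent into a descent,
which is allowed. If $p=q$, we transfer the mark to this point.

In the remaining case, suppose that both the swap of rows with~$p$ and the swap of columns
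with~$q$ create~$I_k$. The first means that $p$ is to the left of~$z$, and that for some~$i$
there are increasing subsequences of length~$i$ ending at~$p$ and of length $k-i$ starting
at~$z$. The second means that $q$ is above~$z$, and that for some~$j$ there are increasing
subsequences of length~$j$ ending at~$z$ and of length $k-j$ starting at~$q$. Joining the
two at~$z$ gives $j+k-i-1<k$, so $j\le i$. But $p$ is southwest of~$q$, so the other two
join to an increasing subsequence of length $i+k-j\ge k$, a contradiction.

Thus every extension reaches $1\ominus\pi$ in at most $2n$ moves.
\end{proof}

\begin{prop}\label{p:mix}
For the insertion chain with $\tau$ layered, and for all three chains with $\tau=I_k$,
\[
\tmix(\ve)\le\bigl\lceil\bigl(n+4n^8\rho_n(\tau)\bigr)\log(n!/\ve)\bigr\rceil.
\]
\end{prop}

\begin{proof}
Let $\Gamma'$ be the graph of moves of the chain. Note that adjacent moves are
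transpositions. Replace every edge of $G_n(\tau)$ with the walk from
Proposition~\ref{p:ins} or~\ref{p:adj}. A permutation extends at most $n$ patterns~$\pi$,
and each $\pi$ accounts for at most $n^4$ edges. By Proposition~\ref{p:comp},
$\rho(\Gamma')\le4n^6\rho_n(\tau)$.

Every move has probability at least $n^{-2}$, so the second largest eigenvalue is at most
$1-1/(n^2\rho(\Gamma'))$. The chain stays put with probability at least $1/n$, so the
smallest eigenvalue is at least $-1+2/n$. Finally, a reversible chain with absolute
spectral gap~$\gamma$ and uniform stationary distribution on $M$ states has
$\tmix(\ve)\le\lceil\gamma^{-1}\log(M/\ve)\rceil$, see~\cite[\S12.2]{LP}.
\end{proof}

\section{Main results}\label{s:main}

\begin{thm}\label{t:mix}
There is an absolute constant $K$ with the following property. Let $\tau$ be a pattern of
length~$k$ such that $\tau$ or its reverse lies in~$\CT$. Then the insertion chain on
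$\CS_n(\tau)$ satisfies
\[
\tmix(\ve)\le A_k\,n^{Kk^3}\log(1/\ve)\qquad\text{for all }\ 0<\ve\le\tfrac12,
\]
where $A_k$ depends only on~$k$. If $\tau$ is monotone, the same bound holds for the
transposition chain and the adjacent chain.
\end{thm}

This is a consequence of two Poincar\'e inequalities.

\begin{thm}\label{t:mon}
There is an absolute constant $K$ such that $\rho_n(I_k)\le A_k\,n^{Kk^3}$ for all $k\ge3$,
where $A_k$ depends only on~$k$.
\end{thm}

\begin{thm}\label{t:tr}
There is an absolute constant $K$ such that, for every nonempty pattern~$\al$,
\[
\rho_n(\al\oplus21)\le n^K\rho_n(\al\oplus12).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:mix}]
Theorem~\ref{t:mon} bounds $\rho_n(I_k)$. Theorem~\ref{t:tr} with $\al=I_{k-2}$ then bounds
$\rho_n(I_{k-2}\oplus21)$, which equals $\rho_n(21\oplus I_{k-2})$ by symmetry. A second
application, with $\al=21\oplus I_{k-4}$, covers the last family in~$\CT$. Now use
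Proposition~\ref{p:mix}, and note that all three chains commute with reversal.
\end{proof}

\section{Analysis of monotone patterns}\label{s:mon}

By symmetry, we may work with $\CS=\CS_n(J_{d+1})$, where $d=k-1\ge2$. In this section
$X\lesssim X'$ means that $X\le A\,n^{Kd^3}X'$, where $K$ is absolute and $A$ depends only
on~$d$. It is convenient to replace permutations with sequences of distinct numbers in
$(0,1)$. Such a sequence is \emph{admissible} if it has no decreasing subsequence of
length $d+1$.

\subsection{Combinatorics of prefixes}
Let $s$ be an admissible sequence, possibly empty. For $j\in[d]$, let $H_j(s)$ be the
smallest first term of a decreasing subsequence of~$s$ of length $d+1-j$, and let
$H_j(s)=1$ if there is no such subsequence. Then $H_1(s)\ge\dots\ge H_d(s)$. These numbers
can only increase when terms are deleted from~$s$.

\begin{lem}\label{l:pre}
Suppose that the concatenation $ps$ has distinct terms in $(0,1)$. It is admissible if and
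only if $p$ can be partitioned into $d$ increasing subsequences, possibly empty, the $j$-th
of which lies below $H_j(s)$.
\end{lem}

\begin{proof}
Let $ps$ be admissible. Put a term of~$p$ in the $j$-th class if the longest decreasing
subsequence ending at it has length~$j$. Each class is increasing. A term of the $j$-th
class above $H_j(s)$ would give a decreasing subsequence of length $d+1$.

Conversely, suppose that a decreasing subsequence of $ps$ has $j\ge1$ terms in~$p$. They lie
in different classes, so one of them is in a class of index at least~$j$. Hence the last of
them is below $H_j(s)$, and at most $d-j$ terms of~$s$ can follow.
\end{proof}

\begin{Example}
For $d=2$ and $s=(0.5,\,0.9,\,0.7)$, we have $H_1=0.9$ and $H_2=0.5$. The prefix
$(0.6,\,0.2,\,0.8,\,0.4)$ is allowed, with classes $(0.6,\,0.8)$ and $(0.2,\,0.4)$.
\end{Example}

A \emph{threshold} is a vector $Y$ with $1\ge Y_1\ge\dots\ge Y_d\ge1/n$ whose coordinates are
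multiples of $1/n^2$. There are at most $n^{2d}$ thresholds. If all terms of~$s$ exceed $1/n$,
then $Y_j(s)=\lfloor n^2H_j(s)\rfloor/n^2$ defines a threshold $Y(s)$, and
\begin{equation}\label{e:round}
Y_j(s)\le H_j(s)\le(1+1/n)\,Y_j(s).
\end{equation}
For $\la\in\mathbb Z_{\ge0}^d$ with sum $|\la|$, put
\[
V(\la,Y)=|\la|!\,\prod_{j=1}^d\frac{Y_j^{\la_j}}{(\la_j!)^2}
=|\la|!\,\prod_{j=1}^d\prod_{i=1}^{\la_j}\frac{Y_j}{i^2}\,.
\]
Give the box $(j,i)$, where $j\in[d]$ and $i\ge1$, the weight $Y_j/i^2$. Order the boxes by
decreasing weight, with ties broken in favor of smaller~$j$. The box $(j,i)$ comes after
$(j-1,i)$ and $(j,i-1)$, so the first $t$ boxes form the diagram of a partition, which we
denote by $\la(t,Y)$. It maximizes $V(\la,Y)$ over all $\la$ with $|\la|=t$. Denote this
maximum by $V_t(Y)$.

\begin{lem}\label{l:vol}
Let $0\le t<n$. Let $D_t(Y)\subseteq(0,1)^t$ be the set of sequences which can be partitioned
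into $d$ increasing subsequences, the $j$-th of which lies below $(1+1/n)Y_j$. Then
$\vol D_t(Y)\le e\,n^d\,V_t(Y)$.
\end{lem}

\begin{proof}
There are at most $n^d$ choices for the vector $\la$ of lengths of the subsequences, and
$t!/\prod\la_j!$ choices for their positions. Each choice contributes volume at most
$(1+1/n)^t\prod Y_j^{\la_j}/\la_j!$.
\end{proof}

\begin{lem}\label{l:box}
Let $0\le t<n$, and let $Y\le Y'$ be thresholds. One can pass from $\la(t,Y)$ to
$\la(t+1,Y')$ by at most $2t+1$ additions and removals of boxes, so that every intermediate
$\la$ is a partition of $t$ or $t+1$ with $V(\la,Y')\ge n^{-3}\,V_t(Y)$.
\end{lem}

\begin{proof}
Use the weights and the order given by~$Y'$. Let $\la^*=\la(t,Y')$, and start with
$\la=\la(t,Y)$, so that $V(\la,Y')\ge V_t(Y)$. While $\la\ne\la^*$, add the first box of
$\la^*\sm\la$, and then remove the last box of $\la\sm\la^*$. Since $\la^*$ is an initial
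segment of the order, both steps give partitions, and together they do not decrease
$V(\la,Y')$. On reaching~$\la^*$, add the next box. Each addition multiplies $V$ by at least
the weight of the added box, which is at least~$n^{-3}$.
\end{proof}

\subsection{Growing one string}
Let $E_1,E_2,\dots$ be independent exponential random variables with mean~$1$. Put
\[
T_N=E_1+\dots+E_N,\qquad U_i=E_i+E_{i-2}+E_{i-4}+\cdots,
\]
where the second sum is over positive indices. The number $\lceil i/2\rceil$ of its terms is
called the \emph{depth} of~$i$. For $0\le h\le\ell\le n$, define a vector
$z^{\ell,h}=(z_1,\dots,z_\ell)$ by
\[
z_i=\begin{cases}U_i/T&\text{if $i$ is odd},\\ 1-U_i/T&\text{if $i$ is even},\end{cases}
\qquad\text{where}\quad
T=\begin{cases}T_{\ell+2}&\text{if }i\le h,\\ T_{\ell+1}&\text{if }i>h.\end{cases}
\]
We always have
\begin{equation}\label{e:ord}
0<z_1<z_3<z_5<\dots<z_6<z_4<z_2<1.
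\end{equation}
The \emph{rank} $r$ of~$i$ is the place of $z_i$ in this order. With $N=\ell+1$, the depth
of~$i$ is $\min\{r,N-r\}$. Increasing $h$ by one changes a single coordinate, and appending
one coordinate to $z^{\ell,\ell}$ gives $z^{\ell+1,0}$. In other words, we make room in the
middle by moving one point at a time, and then put a new point there.

Set $m_0=(27d)^2$, and call an index \emph{deep} if its depth is at least~$m_0$. For
$1\le|c|\le20d$, let $F(c)$ be the event that
\[
\bigl|\,U_i-m+(-1)^i c\sqrt m\,\bigr|\le\sqrt m
\qquad\text{for all $i$ whose depth $m$ satisfies } m_0\le m\le n+1.
\]

\begin{lem}[Technical lemma]\label{l:tech}
Let $0\le h\le\ell\le n$ and $N=\ell+1$.
\begin{enumerate}
\item[(a)] The vector $z^{\ell,h}$ has density at most $N\cdot\ell!$.
\item[(b)] On the event $F(c)$, every deep index $i\le\ell$, of rank $r$ and depth $m$,
satisfies
\[
\bigl|\,Nz^{\ell,h}_i-r-c\sqrt m\,\bigr|\le7\sqrt m.
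\]
\item[(c)] We have $\bP(F(c))\ge\delta\,n^{-Kc^2}$, where $K$ is absolute and
$\delta=\delta(c,d)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The gaps in~\eqref{e:ord} for $z^{\ell,0}$ are the numbers $E_i/T_N$, $i\le N$, in a fixed
order. So $z^{\ell,0}$ is uniform on the simplex~\eqref{e:ord}, with density~$\ell!$. The
ratio $Q=T_N/T_{N+1}$ is independent of it, and has density $Nq^{\ell}$ on $(0,1)$.
Given~$Q$, the vector $z^{\ell,h}$ is an affine image of $z^{\ell,0}$ with Jacobian~$Q^h$.
It remains to note that $\eE[Q^{-h}]=N/(N-h)\le N$.

(b) We have $N\ge2m\ge2m_0$ and $|c|+7\le\sqrt{m_0}$. Write $T_N=U_N+U_{N-1}$, where the two
indices have depths $\lceil N/2\rceil$ and $\lfloor N/2\rfloor$ and opposite parities.
On $F(c)$ this gives
\[
|T_N-N|\le\frac{|c|}{2\sqrt{m_0}}+\sqrt{2N}\le\frac12+\sqrt{2N},
\]
and similarly for $T_{N+1}$. Hence both $T\in\{T_N,T_{N+1}\}$ satisfy $|T-N|\le2\sqrt N$ and
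$T\ge N/2$. Since $U_i\le2m$, we obtain
\[
\Bigl|\frac{NU_i}{T}-U_i\Bigr|\le\frac{8m}{\sqrt N}\le6\sqrt m.
\]
Now use the definition of $F(c)$, with $r=m$ for odd~$i$ and $r=N-m$ for even~$i$.

(c) The odd and the even indices give two independent random walks, so it suffices to
treat the odd ones, for either sign of~$c$. Let $R_m=U_{2m-1}-m-c\sqrt m$. Consider the
independent events
\[
|R_{m_0}|\le\tfrac12\sqrt{m_0}
\qquad\text{and}\qquad
\max_{M\le m\le4M}|R_m-R_M|\le\tfrac12\sqrt M,
\]
where $M$ runs over the numbers $4^am_0\le n$, $a\ge0$. By induction they imply
$|R_M|\le\frac12\sqrt M$, and therefore $|R_m|\le\sqrt m$ for all $m_0\le m\le n+1$. Each of
these events has positive probability, because $m+c\sqrt m$ is positive and increasing for
$m\ge m_0$.

Let $B$ be a standard Brownian motion, and let $g(u)=c(\sqrt{1+u}-1)$. By Donsker's
theorem, as $M\to\infty$, the lower limit of the probability of the $M$-th event is at least
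\[
\bP\Bigl(\sup_{u\le3}|B_u-g(u)|<\tfrac12\Bigr)
\ \ge\ \bP\Bigl(\sup_{u\le3}|B_u|<\tfrac12\Bigr)\,
\exp\Bigl(-\tfrac12\int_0^3g'(u)^2\,du\Bigr)=p_0\,4^{-c^2/8}.
\]
Here $p_0>0$ is absolute, and the inequality follows from the Cameron--Martin formula,
Jensen's inequality and the symmetry $B\to-B$. There are at most $\log_4n$ values of~$M$,
which proves the claim.
\end{proof}

\subsection{Blocks}
Take $2d$ independent copies of the sequence $(E_i)$, two for each $j\in[d]$. Condition the
first of these two on $F(20j)$ and the second on $F(-20j)$. We call this collection the
\emph{seed}, and denote the corresponding vectors $z^{\ell,h}$ by $\xi_j^{\ell,h}$ and
$\eta_j^{\ell,h}$. By Lemma~\ref{l:tech}(c), the conditioning increases densities by a factor
$\lesssim1$.

Let $\la$ be a partition with at most $d$ parts and $|\la|\le n$, and let $Y$ be a threshold.
The \emph{$j$-th string} consists of the points
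\[
(\xi_{j,i},\ Y_j\,\eta_{j,i}),\quad 1\le i\le\la_j,
\qquad\text{where }\ \xi_j=\xi_j^{\la_j,0},\ \ \eta_j=\eta_j^{\la_j,0}.
\]
It is increasing by~\eqref{e:ord}. The \emph{block} $W(\la,Y)$ is the sequence of heights of
the points of all strings, read from left to right. Ties have probability zero and are
ignored. We need two ways of changing a block, one point at a time.

\smallskip
\emph{Raising.} Let $Y'\ge Y$ be a threshold. To pass from $W(\la,Y)$ to $W(\la,Y')$, treat the
strings in the order $j=1,\dots,d$. In the $j$-th string, replace the factor $Y_j$ with $Y_j'$
point by point, from the top down.

\emph{Growing.} Suppose that a box can be added to the $j$-th row of~$\la$. In the $j$-th string,
use $\xi_j^{\la_j,h}$ and $\eta_j^{\la_j,h}$ for $h=1,\dots,\la_j$ in turn, and then add the
new point. A box is removed by reversing this process.

\smallskip
We call $W(\la,Y)$, and all intermediate sequences of length $|\la|$ in these two processes,
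\emph{blocks of type $(\la,Y)$}. In each of them the strings are increasing, all factors in the
$j$-th string are at least~$Y_j$, and none of them is smaller than a factor in the $(j+1)$-st
string.

\begin{lem}\label{l:cover}
In a block of type $(\la,Y)$, every deep point of the $(j+1)$-st string has a deep point of the
$j$-th string above it and to its left.
\end{lem}

\begin{proof}
Let $N=\la_j+1$ and $N'=\la_{j+1}+1$, so that $N\ge N'$. Let the given point have rank~$r'$.
Put $\theta=r'/N'$ and $\bar\theta=\min\{\theta,1-\theta\}$, so that its depth is
$\bar\theta N'\ge m_0$. By Lemma~\ref{l:tech}(b), its coordinates before scaling satisfy
\begin{equation}\label{e:far}
\xi'-\theta\ge(20j+13)\sqrt{\bar\theta/N'},\qquad
\theta-\eta'\ge(20j+13)\sqrt{\bar\theta/N'}.
\end{equation}
Consider the point of rank $r=\lfloor\theta N\rfloor$ in the $j$-th string. Since $r\ge r'$ and
$N-r\ge N'-r'$, this point exists and is deep. Its depth $m$ is at most $w^2+1$, where
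$w=\sqrt{\bar\theta N}\ge27d$. By Lemma~\ref{l:tech}(b), each of its coordinates
$z\in\{\xi,\eta\}$ satisfies
\[
N|z-\theta|\le1+(20j+7)\sqrt m\le1+(20j+7)\Bigl(w+\frac1{2w}\Bigr)\le(20j+8)\,w.
\]
Thus $|z-\theta|\le(20j+8)\sqrt{\bar\theta/N}$. Comparing with~\eqref{e:far}, we get $\xi<\xi'$
and $\eta>\eta'$. The scaling factors preserve the second inequality.
\end{proof}

\begin{lem}\label{l:dens}
Every block of type $(\la,Y)$, viewed as a random element of $(0,1)^{|\la|}$, has density
$\lesssim1/V(\la,Y)$.
\end{lem}

\begin{proof}
At most one string uses $h>0$. By Lemma~\ref{l:tech}(a) and~(c), the joint density of all
coordinates of all points is therefore $\lesssim\prod_j(\la_j!)^2\,Y_j^{-\la_j}$.

Let $u\in[d]^{|\la|}$ be the word which lists the strings of the points from left to right. For
a given~$u$, the block is a fixed rearrangement of the vertical coordinates, while the horizontal
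coordinates range over a simplex of volume $1/|\la|!$. So each word contributes
$\lesssim1/V(\la,Y)$ to the density of the block.

It remains to show that a given sequence arises from $\lesssim1$ words. Fewer than $2m_0$ points
of each string are not deep. Their places can be specified in at most $(n+1)^{2m_0d}\lesssim1$
ways. Delete these points. We claim that a remaining point lies in the $j$-th string exactly when
the longest decreasing subsequence ending at it has length~$j$, which determines~$u$.

Indeed, for a point of the $j$-th string, Lemma~\ref{l:cover} gives such a subsequence of
length~$j$. On the other hand, let $p$ be above and to the left of~$q$. If the string of~$p$ had
index at least that of~$q$, then iterating Lemma~\ref{l:cover} would give a point in the string
of~$q$ above and to the left of~$q$, which is impossible. So the index strictly increases along
every decreasing subsequence, and the claim follows.
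\end{proof}

\subsection{Proof of Theorem~\ref{t:mon}}
Let $\Omega$ be the set of admissible sequences in $(1/n,1)^n$. Then
\begin{equation}\label{e:omega}
\vol\Omega=\Bigl(1-\frac1n\Bigr)^n\,\frac{|\CS|}{n!}\ \ge\ \frac{|\CS|}{4\,n!}\,.
\end{equation}
Choose $y\in\Omega$ uniformly and independently of the seed. The pattern of~$y$ is uniform
in~$\CS$. Let $s_t=(y_{t+1},\dots,y_n)$.

We transform $y$ in stages $t=0,\dots,n-1$. Write $Y=Y(s_t)$ and $Y'=Y(s_{t+1})$, so that
$Y\le Y'$. Stage~$t$ starts from the concatenation $W(\la(t,Y),Y)\,s_t$, which equals $y$ for
$t=0$. It consists of three parts:
\begin{enumerate}
\item delete $y_{t+1}$;
\item raise the block from $Y$ to $Y'$;
\item add and remove boxes as in Lemma~\ref{l:box}, arriving at $W(\la(t+1,Y'),Y')\,s_{t+1}$.
\end{enumerate}
A stage has at most $4n^2$ steps, each of which deletes, adds or moves one point. The state after
each step is a block followed by $s_{t+1}$, and has length $n-1$ or~$n$. The $j$-th string of
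this block lies below $Y_j'\le H_j(s_{t+1})$, so the state is admissible by Lemma~\ref{l:pre}.

Replace each state with its pattern, appending a new largest entry if its length is $n-1$.
We obtain a random sequence $\si_0,\si_1,\dots,\si_L$ in~$\CS$, with $L\le4n^3$, in which
consecutive terms are equal or neighbors. We claim that
\begin{equation}\label{e:visit}
\eE\,\#\{i\ge1:\ \si_i=\si\}\ \lesssim\ \frac1{|\CS|}\qquad\text{for every }\si\in\CS.
\end{equation}

Fix $t$, two thresholds $Y\le Y'$, and the number of a step within the stage. There are
$\lesssim1$ such choices. For a fixed choice, the block after this step is a function of the
seed alone. By Lemmas~\ref{l:box} and~\ref{l:dens}, its density is $\lesssim1/V_t(Y)$.

This choice is relevant only on the event that $Y(s_t)=Y$ and $Y(s_{t+1})=Y'$. By
Lemma~\ref{l:pre} and~\eqref{e:round}, this event implies $(y_1,\dots,y_t)\in D_t(Y)$.
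Integrate out $y_1,\dots,y_{t+1}$ and apply Lemma~\ref{l:vol}. We find that the law of
$s_{t+1}$, restricted to this event, has density at most
\[
\frac{\vol D_t(Y)}{\vol\Omega}\ \lesssim\ \frac{V_t(Y)}{\vol\Omega}\,.
\]
By independence the two densities multiply, and $V_t(Y)$ cancels. By~\eqref{e:omega}, the law of
the state, restricted to the same event, has density $\lesssim n!/|\CS|$. The sequences of length
$n$ or $n-1$ with a given pattern have volume at most $n/n!$. Summing over all choices
proves~\eqref{e:visit}.

Now let $f$ be a function on~$\CS$. The permutation $\si_0$ is uniform, while $\si_L$ depends only
on the seed and so is independent of~$\si_0$. Therefore,
\begin{align*}
\frac1{|\CS|}\sum_{\si\in\CS}\bigl(f(\si)-\bar f\,\bigr)^2
&\le\eE\bigl(f(\si_0)-f(\si_L)\bigr)^2
\le4n^3\,\eE\sum_{i=1}^L\bigl(f(\si_i)-f(\si_{i-1})\bigr)^2\\
&\le4n^3\sum_{\si\in\CS}\eE\,\#\{i\ge1:\si_i=\si\}\sum_{\si'}\bigl(f(\si)-f(\si')\bigr)^2,
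\end{align*}
where $\si'$ runs over the neighbors of~$\si$. By~\eqref{e:visit}, this gives
$\rho_n(J_{d+1})\lesssim1$. \qed

\section{Analysis of patterns ending in a descent}\label{s:tr}

\subsection{Combinatorics of placements}
We begin with the bijection of West~\cite{West} and Babson--West~\cite{BW}, in the form we need.
A \emph{placement} is a subset of the grid $[n]^2$ with no two cells in the same row or column.
An \emph{up-set} is a set of cells closed under moving up and to the right. For a placement~$S$,
let $B(S)$ be the up-set of cells which have an occurrence of~$\al$ in~$S$ strictly to their
southwest. Two facts will be used repeatedly:
\begin{gather}
B(S)=B\bigl(S\sm B(S)\bigr),\label{e:F1}\\
\text{if $C\supseteq B(S)$ is an up-set and $S'\sm C\subseteq S$, then $B(S')\subseteq C$.}
\label{e:F2}
\end{gather}
For~\eqref{e:F1}, among the occurrences southwest of a given cell take one whose last column is
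leftmost; it has no point in $B(S)$. For~\eqref{e:F2}, an occurrence in~$S'$ either lies in~$S$
or has a point in~$C$. Together these facts show that
\begin{equation}\label{e:F3}
\text{if $S'$ agrees with $S$ outside $B(S)$, then $B(S')=B(S)$.}
\end{equation}

Let $C$ be an up-set. A placement $M\subseteq C$ is \emph{$C$-tight} if it has no two points
$(x,y)$ and $(x',y')$ with $x<x'$, $y>y'$ and $(x,y')\in C$. Then $S$ avoids $\al\oplus12$ if and
only if $S\cap B(S)$ is decreasing, and $S$ avoids $\al\oplus21$ if and only if $S\cap B(S)$ is
$B(S)$-tight.

Every placement $M\subseteq C$ has a unique $C$-tight rearrangement $t_C(M)$ in the same rows and
columns. It exists because exchanging the rows of a violating pair keeps both points in~$C$ and
reduces the number of inversions. It is unique because each column, from left to right, must take
the lowest remaining row which $C$ allows. The decreasing rearrangement of~$M$ also lies in~$C$,
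since exchanging the rows of an increasing pair keeps both points in~$C$. Hence, by~\eqref{e:F3},
\[
\Phi(\si)=(\si\sm B)\cup t_B(\si\cap B),\qquad\text{where }B=B(\si),
\]
is a bijection from $\CS_n(\al\oplus12)$ to $\CS_n(\al\oplus21)$. The same formula applies to every
placement~$S$ avoiding $\al\oplus12$, and the pattern of $\Phi(S)$ depends only on the pattern
of~$S$.

\begin{Example}
Let $\al=1$. The permutations $1\oplus J_{n-1}$ and $J_n$ are neighbors, but $\Phi$ sends them to
$I_n$ and~$J_n$.
\end{Example}

\begin{lem}\label{l:hyb}
Let $M$ and $M'$ be $C$-tight. Suppose that $M'$ uses all rows and columns of~$M$, one more row,
and one more column. Then there are $C$-tight placements $N_0,\dots,N_n\subseteq M\cup M'$ such that
\[
N_0\subseteq M',\qquad N_n=M,\qquad |M|-2\le|N_x|\le|M|,\qquad |N_x\,\triangle\,N_{x-1}|\le6.
\]
\end{lem}

\begin{proof}
Let $R_x$ and $R_x'$ be the sets of rows used by $M$ and $M'$ in the columns to the right of~$x$.
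We claim that $|R_x\,\triangle\,R_x'|\le2$ for all~$x$. This number equals~$1$ for $x=0$, and grows
by at most~$1$ at the extra column. At a common column~$x$, let $M$ and $M'$ use rows $y$ and~$y'$.
If $y=y'$, the symmetric difference does not change. If $y<y'$, then $y\notin R'_{x-1}$, since
$(x,y)\in C$ and $M'$ is tight. So $y$ leaves the symmetric difference, and only $y'$ can enter it.
The case $y'<y$ is the same, and the claim follows.

Let $N_x$ consist of the points of~$M$ in columns $1,\dots,x$, and the points of~$M'$ in the later
columns whose rows belong to~$R_x$. This is a placement, and by the claim it has all the listed
properties. It remains to check tightness. A violating pair would consist of a point $p$ of~$M$ in
the first $x$ columns and a later point of~$M'$. But $M$ also has a point in the row of the latter,
to the right of~$p$. This contradicts the tightness of~$M$.
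\end{proof}

\subsection{Proof of Theorem~\ref{t:tr}}
Let $\si\in\CS_n(\al\oplus12)$ and $p\in\si$. Put $\pi=\si\sm\{p\}$, $B=B(\si)$ and $B'=B(\pi)$, so
that $B'\subseteq B$. Let $L_i$ be the up-set obtained from~$B$ by deleting its first $i$ cells in
lexicographic order, and let $C_i=B'\cup L_i$. These up-sets decrease from $C_0=B$ to $C_{|B|}=B'$,
losing at most one cell at a time.

A \emph{hybrid} of $(\si,p)$ is a placement $X=(\pi\sm C_i)\cup N$ with $n-3\le|X|\le n-1$, where
$N$ is $C_i$-tight and uses only rows and columns of $\si\cap C_i$.

\begin{lem}\label{l:dec}
Every hybrid avoids $\al\oplus21$. A given permutation is the pattern of a hybrid for at most
$n^{O(1)}$ pairs $(\si,p)$, where the implied constant is absolute.
\end{lem}

\begin{proof}
By~\eqref{e:F2}, $B(X)\subseteq C_i$. So $X\cap B(X)$ is a subset of~$N$ and is $B(X)$-tight. This
proves the first claim.

The pattern of~$X$ determines $X$ once its empty rows and columns are chosen, and there are at most
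three of each. Suppose that we are also given $p$, the index~$i$, and whether $p\in B$. We show that
these data determine~$\si$. By~\eqref{e:F3}, $B=B(X)$ if $p\in B$, and $B=B(X\cup\{p\})$ otherwise.
So $L_i$ is known. Next,
\[
C_i=B(X)\cup L_i.
\]
We have already seen one inclusion. For the other, let $z\in B'\sm L_i$. By~\eqref{e:F1}, there is an
occurrence of~$\al$ in $\pi\sm B'$ southwest of~$z$. It misses the up-set $L_i$, since $z\notin L_i$.
Therefore it lies in $\pi\sm C_i\subseteq X$, and $z\in B(X)$.

Thus $C_i$ is known, and so is $\pi\sm C_i=X\sm C_i$. The rest of~$\pi$ lies in~$B$, so it is the
decreasing placement in the remaining rows and columns.
\end{proof}

\begin{lem}\label{l:seq}
There is a sequence of $O(n^3)$ placements from $\Phi(\si)$ to $\Phi(\pi)$, in which all terms but the
first are hybrids of $(\si,p)$, and consecutive terms differ in at most six cells.
\end{lem}

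\begin{proof}
Consider the hybrids $X_i=(\pi\sm C_i)\cup t_{C_i}(\pi\cap C_i)$. The last of them is $\Phi(\pi)$.
If $p\notin B$, then $X_0=\Phi(\si)\sm\{p\}$. If $p\in B$, we pass from $\Phi(\si)$ to $X_0$ by
Lemma~\ref{l:hyb}, with $M'=t_B(\si\cap B)$ and $M=t_B(\pi\cap B)$.

It remains to pass from $X_i$ to $X_{i+1}$ when $C_{i+1}=C_i\sm\{c\}$ for a cell $c\in C_i$. Then $c$ is
a minimal cell of~$C_i$. Let $P=t_{C_i}(\pi\cap C_i)$, and note that $P\sm\{c\}$ is $C_{i+1}$-tight.

Suppose that $c\in\pi$. Then $P$ has a point in the column of~$c$, weakly above~$c$, and a point in
the row of~$c$, weakly to its right. By tightness these coincide, so $c\in P$ and $X_{i+1}=X_i$. If
$c\notin\pi$ and $c\notin P$, then again $X_{i+1}=X_i$. Finally, if $c\in P\sm\pi$, delete~$c$ and follow
the sequence of Lemma~\ref{l:hyb} backwards, with
\[
C=C_{i+1},\qquad M=P\sm\{c\},\qquad M'=t_{C_{i+1}}(\pi\cap C_{i+1}).\qedhere
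\]
\end{proof}

We can now finish the proof. Let $\tau=\al\oplus21$. Since $\tau$ is not a skew sum, skew sums of
$\tau$-avoiding permutations avoid~$\tau$. Replace each term of the sequence in Lemma~\ref{l:seq} with
$\omega\ominus J_r\in\CS_n(\tau)$, where $\omega$ is its pattern and $r\le3$.

Two consecutive permutations then contain a common pattern $\omega'$ of length $n-9$. Each of them is
joined to $\omega'\ominus J_9$ by at most nine edges of $G_n(\tau)$: move the other nine entries to the
bottom right corner, one at a time. This gives a walk of length $O(n^3)$ in $G_n(\tau)$, from
$\Phi(\si)$ to a vertex which depends only on the pattern of~$\pi$. Every vertex of this walk is within
distance nine of $\Phi(\si)$ or of a padded hybrid. Degrees in $G_n(\tau)$ are at most~$n^3$, so by
Lemma~\ref{l:dec} a given vertex lies on the walks of at most $n^{O(1)}$ pairs $(\si,p)$.

For an edge $\si\si'$ of $G_n(\al\oplus12)$, choose $p\in\si$ and $p'\in\si'$ whose deletions give the
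same pattern. The walks of $(\si,p)$ and $(\si',p')$ end at the same vertex, so together they join
$\Phi(\si)$ to $\Phi(\si')$. Each pair $(\si,p)$ is used for at most $n^2$ edges. Identify the two
vertex sets by~$\Phi$ and apply Proposition~\ref{p:comp}. \qed

\section{Final remarks and open problems}\label{s:fin}

\subsection{}\label{ss:hist}
The closest earlier results concern Catalan structures and related objects. McShine and
Tetali~\cite{MT} proved polynomial mixing for chains on triangulations and other Catalan structures,
Karzanov and Khachiyan~\cite{KK} for linear extensions, and Wilson~\cite{Wil} obtained sharp bounds for
lattice paths. By the Robinson--Schensted correspondence, $\CS_n(J_{d+1})$ is in bijection with pairs of
standard tableaux of the same shape with at most $d$ rows, and tableaux are linear extensions. However,
this bijection does not match local moves on tableaux with local moves on permutations, so these results
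do not apply directly.

\subsection{}
The bound on $\rho_n$ by random paths in Section~\ref{s:mon} is a form of the multicommodity flow
method~\cite{Sin}. The idea of dismantling one structure while growing another was used for Dyck paths by
Bravyi, Caha, Movassagh, Nagaj and Shor~\cite{B+}, and for planar maps by Caraceni and Stauffer~\cite{CS}.
Those arguments rest on a way of growing a random tree which keeps it exactly uniform. We know of no such
growth process for $\CS_n(I_k)$ with $k\ge4$. The blocks of Section~\ref{s:mon} are a substitute, which
loses a polynomial factor once rather than at every step.

\subsection{}
For monotone patterns one can also sample exactly, by combining the Robinson--Schensted correspondence
with the hook walk~\cite{GNW}. An exact sampler for $12453$ was recently given by
\'Ulfarsson~\cite{Ulf}. Theorem~\ref{t:mix} does not compete with such algorithms in speed. Its role is
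to justify, in the first nontrivial cases, the method which is used when nothing else is available.

\subsection{}
The exponent $O(k^3)$ comes from the probability of the seed and from the points which are not deep.
It is surely far from optimal. We conjecture that for every fixed monotone pattern the insertion chain
mixes in time $O(n^K)$, where $K$ does not depend on the pattern.

\subsection{}
Backelin, West and Xin~\cite{BWX} proved that $\al\oplus I_r$ and $\al\oplus J_r$ have the same number of
avoiders for every~$r$. Does Theorem~\ref{t:tr} extend to $r\ge3$? This would cover $1432$, and with it the
whole Wilf class of $1234$. Our proof uses the greedy description of tight placements, which is special
to $r=2$. The patterns $1342$, $2413$ and $1324$ seem to require other ideas, since for them a suffix does
not restrict the prefix through a bounded list of numbers in any way known to us.

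\begin{thebibliography}{BBEP}

\bibitem[BW]{BW}
E.~Babson and J.~West, The permutations $123p_4\dots p_m$ and $321p_4\dots p_m$ are Wilf-equivalent,
\emph{Graphs Combin.}~\textbf{16} (2000), 373--380.

\bibitem[BWX]{BWX}
J.~Backelin, J.~West and G.~Xin, Wilf-equivalence for singleton classes,
\emph{Adv. Appl. Math.}~\textbf{38} (2007), 133--148.

\bibitem[BBEP]{BBEP}
D.~Bevan, R.~Brignall, A.~Elvey Price and J.~Pantone, A structural characterisation of Av(1324) and new
bounds on its growth rate, \emph{European J. Combin.}~\textbf{88} (2020), 103115.

\bibitem[B+]{B+}
S.~Bravyi, L.~Caha, R.~Movassagh, D.~Nagaj and P.~W.~Shor, Criticality without frustration for quantum
spin-1 chains, \emph{Phys. Rev. Lett.}~\textbf{109} (2012), 207202.

\bibitem[CS]{CS}
A.~Caraceni and A.~Stauffer, Polynomial mixing time of edge flips on quadrangulations,
\emph{Probab. Theory Related Fields}~\textbf{176} (2020), 35--76.

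\bibitem[DS]{DS}
P.~Diaconis and L.~Saloff-Coste, Comparison theorems for reversible Markov chains,
\emph{Ann. Appl. Probab.}~\textbf{3} (1993), 696--730.

\bibitem[GNW]{GNW}
C.~Greene, A.~Nijenhuis and H.~S.~Wilf, A probabilistic proof of a formula for the number of Young
tableaux of a given shape, \emph{Adv. Math.}~\textbf{31} (1979), 104--109.

\bibitem[HRS]{HRS}
C.~Hoffman, D.~Rizzolo and E.~Slivken, Scaling limits of permutations avoiding long decreasing sequences,
{\tt arXiv:1911.04982}.

\bibitem[KK]{KK}
A.~Karzanov and L.~Khachiyan, On the conductance of order Markov chains,
\emph{Order}~\textbf{8} (1991), 7--15.

\bibitem[LP]{LP}
D.~A.~Levin and Y.~Peres, \emph{Markov Chains and Mixing Times} (second ed.), AMS, Providence, RI, 2017.

\bibitem[ML]{ML}
N.~Madras and H.~Liu, Random pattern-avoiding permutations, in
\emph{Algorithmic Probability and Combinatorics}, AMS, Providence, RI, 2010, 173--194.

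\bibitem[MY]{MY}
N.~Madras and G.~Y{\i}ld{\i}r{\i}m, Longest monotone subsequences and rare regions of pattern-avoiding
permutations, \emph{Electron. J. Combin.}~\textbf{24} (2017); {\tt arXiv:1608.06326}.

\bibitem[MT]{MT}
L.~McShine and P.~Tetali, On the mixing time of the triangulation walk and other Catalan structures, in
\emph{Randomization Methods in Algorithm Design}, AMS, Providence, RI, 1999, 147--160.

\bibitem[Sin]{Sin}
A.~Sinclair, Improved bounds for mixing rates of Markov chains and multicommodity flow,
\emph{Combin. Probab. Comput.}~\textbf{1} (1992), 351--370.

\bibitem[\'Ulf]{Ulf}
H.~A.~S.~\'Ulfarsson, Protected tails and polynomial-time enumeration of permutations avoiding a direct
sum of an increasing pattern and 231, {\tt arXiv:2609.15642}.

\bibitem[West]{West}
J.~West, \emph{Permutations with forbidden subsequences, and stack-sortable permutations},
Ph.D.~thesis, MIT, 1990.

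\bibitem[Wil]{Wil}
D.~B.~Wilson, Mixing times of lozenge tiling and card shuffling Markov chains,
\emph{Ann. Appl. Probab.}~\textbf{14} (2004), 274--325.

\end{thebibliography}
\end{document}
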